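\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\vmu}{\boldsymbol{\mu}}
\newcommand{\hmu}{\boldsymbol{\hat\mu}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vh}{\boldsymbol{h}}
\newcommand{\vg}{\boldsymbol{g}}
\newcommand{\vu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\inc}[1]{\mathcal S^\uparrow_{#1}}
\newcommand{\dec}[1]{\mathcal S^\downarrow_{#1}}
\newcommand{\cvx}[1]{\mathcal S^\cup_{#1}}

\title{Confidence sets in shape restricted regression\\ by a change of variables}
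\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bellec proved that the number $\hat k$ of constant pieces of the isotonic
least-squares estimate determines an honest confidence ball, and that the size
of this ball adapts to the number of pieces of the true parameter. A short,
self-contained proof of this result is given. Coverage follows from one
piecewise affine change of variables in the Gaussian integral, and the radius
improves: $\hat k\log(en/\hat k)$ is replaced by $\hat k$. The size of the ball
is controlled by counting the vertices of a convex minorant. Neither step uses
Gaussian concentration, statistical dimensions or intrinsic volumes.

The change of variables is valid for every polyhedron. It also yields adaptive
confidence balls in convex and in unimodal regression.
\end{abstract}

\section{Introduction}

Suppose that we observe
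\[
  \vy=\vmu+\vxi,\qquad \vxi\sim\mathcal N(\boldsymbol 0,\sigma^2I_{n\times n}),
\]
where $\sigma>0$ is known and $\vmu\in\R^n$ is unknown. Write $|\cdot|_2$ for
the Euclidean norm, $\|\cdot\|_n^2=|\cdot|_2^2/n$ for its scaled version, and
$\vu_T$ for the restriction of $\vu$ to a set $T$ of indices. The least-squares
estimator over a closed convex set $K$ is the projection $\hmu=\Pi_K(\vy)$, and
its error is denoted by $\vh=\hmu-\vmu$. In all proofs we rescale so that
$\sigma=1$.

Let $K$ be the cone of nondecreasing sequences and let $\hat k$ be the number of
constant pieces of $\hmu$. The main result of Bellec
\cite[Theorems 4.1 and 4.2]{B} has two parts.
\begin{itemize}
\item \emph{Coverage.} For every $\vmu\in K$, with probability at least
$1-\alpha$,
\begin{equation}\label{eq:old}
  \|\hmu-\vmu\|_n^2\le \hat r_B:=\frac{\sigma^2}{n}
  \Big(\sqrt{\hat k\log(en/\hat k)}
  +\sqrt{2\log(n/\alpha)+2\hat k\log(en/\hat k)}\Big)^2 .
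\end{equation}
\item \emph{Size.} Let $\vmu$ have $k$ constant pieces, and put
$L=k\log(en/k)$ and $x=\log(1/\gamma)$. Then $\E\hat k\le L$, and with
probability greater than $1-\gamma$,
\begin{equation}\label{eq:oldsize}
  \hat k\le L+2\sqrt{Lx}+6x\le 2L+7x
\end{equation}
(a misprint is corrected here, see Remark~\ref{rem:misprint}).
\end{itemize}
In \cite{B}, coverage is obtained from Gaussian concentration, the statistical
dimension of products of monotone cones \cite{ALMT}, and a union bound over all
configurations of jumps. The size bound rests on the concentration of conic
intrinsic volumes \cite{MT} and on an analysis of isotonic regression with
boundary constraints.

This paper proves both parts, with smaller bounds, by elementary arguments. For
coverage, we move the noise from $\vxi$ to $\vxi-t\vh$. This map is one-to-one,
it multiplies volumes by $(1-t)^{\hat k}$, and it increases the Gaussian density
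by a factor that is exponential in $|\vh|_2^2$. Since the total mass is one, a
large error together with a small $\hat k$ is unlikely. For the size, we use the
fact that a vertex of a convex hull remains a vertex when other points are
deleted.

The tools have a long history. The change of variables is a finite-dimensional
case of Ramer's formula \cite{Ramer}; it is used in \cite[Appendix B]{CCLZ} to
bound Gaussian divergences. For a cone and $\vmu=\boldsymbol 0$, the resulting
inequality is contained in the Steiner formula of \cite{MT}. Meyer and Woodroofe
\cite{MW} derived the bound in expectation $\E|\vh|_2^2\le\sigma^2\E\hat k$ from
Stein's identity, and Bellec and Zhang \cite{BZ} built confidence regions from a
second order Stein formula. We are not aware of an earlier use of the change of
variables for the present problem. The reduction to the intervals on which
$\vmu$ is constant is the strategy of \cite{B}. The law of $\hat k$ under pure
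noise is due to Sparre Andersen \cite{SA} and is well known in isotonic
regression \cite{RWD,SGP}. We include its classical proof by cyclic shifts, an
idea that goes back to Spitzer \cite{Spitzer}.

Section~\ref{s:honest} fixes the terminology and Section~\ref{s:preli} proves
two lemmas. The main result is proved in Section~\ref{s:inc}.
Sections~\ref{s:conv} and \ref{s:uni}, which are not needed for it, treat convex
and unimodal sequences.

\section{Honest and adaptive confidence sets}\label{s:honest}

For $E\subset\R^n$, let $R^*_\E(E)$ be the minimax risk over $E$ for the loss
$\|\cdot\|_n^2$. Let $R^*_\alpha(E)$ be the infimum of the numbers $R$ for which
some estimator has loss at most $R$ with probability at least $1-\alpha$ under
every $\vmu\in E$. We use the following notions from \cite{B}.

\begin{definition}\label{def}
Let $(E_k)$ be subsets of $K$ and let $\hat r$ be a statistic. The ball
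$\{\vu:\|\vu-\hmu\|_n^2\le\hat r\}$ is \emph{honest} if it contains $\vmu$ with
probability at least $1-\alpha$ for every $\vmu\in K$. It is \emph{adaptive in
probability}, respectively \emph{in expectation}, if there are numerical
constants $c,c'$ such that for all $k$, $\vmu\in E_k$ and $\gamma\in(0,1)$,
\[
  \P\Big(\hat r\le c'R^*_\alpha(E_k)\log^c\frac{en}{\gamma\alpha}\Big)\ge1-\gamma,
  \qquad\text{respectively}\qquad
  \E\hat r\le c'R^*_\E(E_k)\log^c\frac{en}{\alpha}.
\]
\end{definition}

\section{Preliminaries}\label{s:preli}

\subsection{Nondecreasing sequences and convex minorants}

Let $\inc n=\{\vu\in\R^n:u_1\le\dots\le u_n\}$ and $\dec n=-\inc n$. Let
$k(\vu)$ be the number of maximal intervals on which $\vu$ is constant, and set
$\inc n(k)=\{\vu\in\inc n:k(\vu)\le k\}$. A vector $\vu\in\inc n$ lies in the
relative interior of a face of dimension $k(\vu)$, namely the set of
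nondecreasing sequences that are constant on each piece of $\vu$.

The \emph{diagram} of $\vv\in\R^m$ is the set of points $(i,v_1+\dots+v_i)$,
$0\le i\le m$. We use the textbook description of the isotonic fit
\cite[Theorem 1.2.1]{RWD}: the coordinates of $\Pi_{\inc m}(\vv)$ are the
successive slopes of the greatest convex minorant of the diagram. The jumps of
the fit are thus the interior vertices of the minorant.

\begin{lemma}[Sparre Andersen]\label{lem:SA}
Let $\vg\sim\mathcal N(\boldsymbol 0,I_{m\times m})$ and
$N=k(\Pi_{\inc m}(\vg))$. For all $z\ge1$,
\begin{equation}\label{eq:SA}
  \E z^{N}=\prod_{i=1}^m\Big(1+\frac{z-1}{i}\Big)\le e^{(z-1)\log(em)} .
\end{equation}
\end{lemma}

\begin{proof}
Cut $\{1,\dots,m\}$ into consecutive blocks of lengths $m_1,\dots,m_r$. These
are the pieces of the fit if and only if (a) the block means of $\vg$ are
strictly increasing, and (b) in each block, the partial sums of the entries
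centered at the block mean are nonnegative.

Rotating the entries of a block changes neither the law of $\vg$ nor the means.
Almost surely the centered partial sums in a block are distinct, and then
exactly one rotation makes them all nonnegative: the one that starts just after
the smallest. Hence (a) and (b) hold together with probability
$\P(\mathrm a)/(m_1\cdots m_r)$. The means are independent
$\mathcal N(0,1/m_j)$ variables, so the values of $\P(\mathrm a)$ for the $r!$
permutations of $(m_1,\dots,m_r)$ add up to one. Therefore
\[
  \P(N=r)=\frac1{r!}\sum_{m_1+\dots+m_r=m}\frac1{m_1\cdots m_r},
\]
which is the coefficient of $w^m$ in $(-\log(1-w))^r/r!$. So $\E z^N$ is the
coefficient of $w^m$ in $(1-w)^{-z}$, which is the product in \eqref{eq:SA}.
The inequality follows from $1+u\le e^u$ and $\sum_{i\le m}1/i\le\log(em)$.
\end{proof}

\subsection{A change of variables for polyhedra}

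For a nonempty polyhedron $K\subset\R^n$, let $\hat d$ be the dimension of the
face of $K$ that contains $\hmu=\Pi_K(\vy)$ in its relative interior. If
$K=\inc n$, then $\hat d=\hat k$.

\begin{lemma}\label{lem:cov}
Let $\sigma=1$. For all $\vmu\in\R^n$ and $t\in(-1,1)$,
\[
  \E\Big[(1-t)^{\hat d}\exp\Big(t\,\vxi^T\vh-\frac{t^2}2|\vh|_2^2\Big)\Big]\le1 .
\]
\end{lemma}

\begin{proof}
Let $\Phi(\vx)=\vx-t(\Pi_K(\vmu+\vx)-\vmu)$, so that $\Phi(\vxi)=\vxi-t\vh$.
Since $\Pi_K$ is $1$-Lipschitz and $|t|<1$, the map $\Phi$ is one-to-one.

For each face $F$, let $A_F$ be the set of $\vx$ such that $\Pi_K(\vmu+\vx)$ is
in the relative interior of $F$. These finitely many Borel sets partition
$\R^n$. On $A_F$, the point $\Pi_K(\vmu+\vx)$ minimizes the distance to
$\vmu+\vx$ locally in the affine span of $F$, so it is the orthogonal projection
onto that span. Thus $\Phi$ agrees on $A_F$ with an affine map of determinant
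$(1-t)^{\dim F}$. The sets $\Phi(A_F)$ are disjoint, so the standard Gaussian
density $\varphi$ satisfies
\[
  1\ge\sum_F\int_{\Phi(A_F)}\varphi
  =\sum_F(1-t)^{\dim F}\int_{A_F}\varphi\circ\Phi
  =\E\Big[(1-t)^{\hat d}\,\frac{\varphi(\vxi-t\vh)}{\varphi(\vxi)}\Big].
  \qedhere
\]
\end{proof}

\section{Adaptive confidence sets for nondecreasing sequences}\label{s:inc}

Let $\hmu=\Pi_{\inc n}(\vy)$ and $\hat k=k(\hmu)$. For $\alpha\in(0,1)$, define
\[
  \hat r_\uparrow=\frac{\sigma^2}{n}\Big(\sqrt{\hat k}+\sqrt{2\log(n/\alpha)}\Big)^2 .
\]

\begin{thm}\label{thm:cover}
If $\vmu\in\inc n$, then $\|\hmu-\vmu\|_n^2\le\hat r_\uparrow$ with probability
at least $1-\alpha$.
\end{thm}

Since $\log(en/\hat k)\ge1$, we have $\hat r_\uparrow\le\hat r_B$, and
\eqref{eq:old} follows.

\begin{proof}
Let $K$ be any polyhedron containing $\vmu$. The optimality condition
$(\vmu-\hmu)^T(\vy-\hmu)\le0$ reads $\vxi^T\vh\ge|\vh|_2^2$. So
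Lemma~\ref{lem:cov} with $t=1-s$ gives
\[
  \E\big[s^{\hat d}\,e^{(1-s^2)|\vh|_2^2/2}\big]\le1,\qquad 0<s<1 .
\]
Fix $d\ge1$ and $a>0$, and take $\rho=\sqrt d+a$ and $s=\sqrt d/\rho$. By
Markov's inequality,
\begin{equation}\label{eq:tail}
  \P\big(\hat d=d,\ |\vh|_2>\sqrt d+a\big)
  \le s^{-d}e^{-(1-s^2)\rho^2/2}
  =\Big(1+\frac a{\sqrt d}\Big)^de^{-a\sqrt d-a^2/2}
  \le e^{-a^2/2}.
\end{equation}
For $K=\inc n$, set $a=\sqrt{2\log(n/\alpha)}$ and sum over $d=1,\dots,n$.
\end{proof}

We turn to the size of the ball. As in \cite{B}, the next statement does not
require $\vmu$ to be monotone.

\begin{thm}\label{thm:size}
Let $\vmu$ be constant on each of $k$ intervals $T_1,\dots,T_k$ that partition
$\{1,\dots,n\}$, and let $L=k\log(en/k)$. Then $\E\hat k\le L$ and
\begin{equation}\label{eq:mgf}
  \E z^{\hat k}\le e^{(z-1)L}\qquad\text{for all }z\ge1 .
\end{equation}
For $\gamma\in(0,1)$ and $x=\log(1/\gamma)$, with probability greater than
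$1-\gamma$,
\begin{equation}\label{eq:size}
  \hat k\le L+\sqrt{2Lx}+x/2\le2L+x .
\end{equation}
\end{thm}

\begin{proof}
The fit jumps between $i$ and $i+1$ if and only if some line through the $i$-th
point of the diagram of $\vy$ passes strictly below all the other points. This
property survives the deletion of other points. Hence a jump of $\hmu$ inside
$T_j$ is also a jump of the isotonic fit of $\vy_{T_j}$. The latter differs by a
constant from the fit of $\vxi_{T_j}$, whose number of pieces we call $N_j$. So
$\hmu$ has at most $N_j$ pieces on $T_j$, and
\[
  \hat k\le N_1+\dots+N_k .
\]
The $N_j$ are independent and $\sum_j\log(e|T_j|)\le L$ by concavity, so
Lemma~\ref{lem:SA} gives \eqref{eq:mgf}. Differentiating at $z=1$, where both
sides are equal, gives $\E\hat k\le L$.

Finally, let $\varepsilon=\sqrt{2x/L}$ and
$u=(\varepsilon L+x)(\frac1\varepsilon+\frac12)=L+\sqrt{2Lx}+x/2$. Since
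$(\frac1\varepsilon+\frac12)\log(1+\varepsilon)>1$, Markov's inequality and
\eqref{eq:mgf} yield
$\P(\hat k\ge u)\le(1+\varepsilon)^{-u}e^{\varepsilon L}<e^{-x}$.
\end{proof}

Inequality \eqref{eq:size} implies \eqref{eq:oldsize}, so both parts of the main
result are proved. To phrase them as in Definition~\ref{def}, we compare with
the minimax lower bound used in \cite{B}. By \cite[Proposition 4]{BT}, there are
numerical constants $c_0,\alpha_0>0$ such that
$R^*_\alpha(\inc n(k))\ge c_0\sigma^2k/n$ for $\alpha\le\alpha_0$. Markov's
inequality then gives $R^*_\E(\inc n(k))\ge\alpha_0c_0\sigma^2k/n$.

\begin{cor}
Let $\alpha\le\alpha_0$. The ball of squared radius $\hat r_\uparrow$ around
$\hmu$ is honest, and it is adaptive in probability and in expectation for the
models $(\inc n(k))_{k=1,\dots,n}$, with $c=1$. The same holds for $\hat r_B$
with $c=2$.
\end{cor}

\begin{proof}
We have $n\hat r_\uparrow/\sigma^2\le2\hat k+4\log(n/\alpha)$. If
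$\vmu\in\inc n(k)$, Theorem~\ref{thm:size} bounds this by $6k\log(en/\alpha)$ in
expectation, and by $8k\log(en/(\gamma\alpha))$ with probability at least
$1-\gamma$. Moreover $\hat r_\uparrow\le\hat r_B\le6\log(en)\,\hat r_\uparrow$.
\end{proof}

\begin{remark}\label{rem:misprint}
The arXiv text of \cite[Theorem 4.2]{B} prints $\sqrt{x\log(en/k)}$ in place of
$\sqrt{Lx}$ in \eqref{eq:oldsize}. The proof given there yields $\sqrt{Lx}$, and
the factor $k$ is necessary. Indeed, take $k$ intervals of length $m$ and upward
steps so large that $\hat k=\sum_jN_j$ with probability tending to one. By
\eqref{eq:SA}, this is a sum of independent Bernoulli variables with mean and
variance $k\log m+O(k)$. As $m\to\infty$, the printed bound fails with
probability tending to $\P(\mathcal N(0,1)>2\sqrt{x/k})$, which is close to
$1/2$ for large $k$.
\end{remark}

\section{Adaptive confidence sets for convex sequences}\label{s:conv}

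Let $\cvx n=\{\vu\in\R^n:2u_i\le u_{i-1}+u_{i+1},\ 1<i<n\}$. For $\vu\in\cvx n$,
let $q(\vu)-1$ be the number of these inequalities that are strict, so that $\vu$
has $q(\vu)$ affine pieces. Assume $n\ge3$, let $\hmu=\Pi_{\cvx n}(\vy)$ and
$\hat q=q(\hmu)$, and define
\[
  \hat r_\cup=\frac{\sigma^2}n\Big(\sqrt{\hat q+1}+\sqrt{2\log(n/\alpha)}\Big)^2 .
\]
This is smaller than the squared radius
$\sigma^2\hat q\,(20+40\log n+10\log(1/\alpha))/n$ of \cite[Theorem 5.2]{B}.

\begin{thm}
If $\vmu\in\cvx n$, then $\|\hmu-\vmu\|_n^2\le\hat r_\cup$ with probability at
least $1-\alpha$.
\end{thm}

\begin{proof}
The $n-2$ constraints are linearly independent, so $\hat d=\hat q+1$. Sum
\eqref{eq:tail} over $d$.
\end{proof}

For the size we use two published facts. First,
$\E|\Pi_{\cvx m}(\vg)|_2^2\le10\log(em)$ for a standard Gaussian $\vg\in\R^m$
\cite{Bsharp}. Second, a $1$-Lipschitz function of $\vg$ exceeds its mean by more
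than $\sqrt{2x}$ with probability at most $e^{-x}$ \cite[Theorem 5.6]{BLM}. The
bound in expectation below is that of \cite[Theorem 5.4]{B}, which has no
counterpart in probability.

\begin{thm}
Let $\vmu\in\cvx n$ and $q=q(\vmu)$. Then $\E\hat q\le10q\log(en/q)-1$, and with
probability at least $1-\gamma$ we have
$\hat q\le31q\log(en/q)+9\log(2/\gamma)$.
\end{thm}

\begin{proof}
Partition the indices into intervals $T_1,\dots,T_q$ on which $\vmu$ is affine.
Then $\vh$ belongs to the cone $C=\cvx{|T_1|}\times\dots\times\cvx{|T_q|}$. The
variable $W=|\Pi_C(\vxi)|_2^2$ has $\E W\le10q\log(en/q)$. From
$|\vh|_2^2\le\vxi^T\vh\le\sqrt W|\vh|_2$ we get $|\vh|_2^2\le\vxi^T\vh\le W$, so
Lemma~\ref{lem:cov} with $t=-\varepsilon$ gives
\[
  \E\big[(1+\varepsilon)^{\hat q+1}e^{-(\varepsilon+\varepsilon^2/2)W}\big]\le1,
  \qquad0<\varepsilon<1 .
\]
Jensen's inequality and $\varepsilon\downarrow0$ yield $\E\hat q+1\le\E W$. Now
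take $\varepsilon=1/2$ and $x=\log(2/\gamma)$. Each of the bounds
$(\hat q+1)\log\frac32\le\frac58W+x$ and $W\le2\E W+4x$ fails with probability
at most $\gamma/2$, and together they give the second claim.
\end{proof}

\section{Beyond convexity: unimodal sequences}\label{s:uni}

The set of sequences that are first nonincreasing and then nondecreasing is
$\mathcal U=\bigcup_{m=1}^nK_m$, where $K_m=\dec m\times\inc{n-m}$ and
$K_n=\dec n$. Let $\hmu$ be a point of $\mathcal U$ closest to $\vy$, and set
$\vh=\hmu-\vmu$ and $\hat p=k(\hmu)$. Write $\vh_m$ and $\hat d_m$ for the error
and the face dimension of $\Pi_{K_m}(\vy)$. If $\hat m$ is the last index at
which $\hmu$ is minimal, then $\hmu=\Pi_{K_{\hat m}}(\vy)$ and
$\hat p=\hat d_{\hat m}$.

\begin{thm}\label{thm:uni}
If $\vmu\in\mathcal U$, then with probability at least $1-\alpha$,
\[
  \|\hmu-\vmu\|_n^2\le\frac{8\sigma^2}{n}\big(\hat p\log2+\log(n/\alpha)\big).
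\]
\end{thm}

\begin{proof}
Since $|\vy-\hmu|_2\le|\vy-\vmu|_2$, we have $\vxi^T\vh\ge|\vh|_2^2/2$.
Lemma~\ref{lem:cov} with $t=1/2$ applies to each $K_m$, whether or not it
contains $\vmu$, so
\[
  \E\big[2^{-\hat p}e^{|\vh|_2^2/8}\big]
  \le\sum_{m=1}^n\E\big[2^{-\hat d_m}e^{\vxi^T\vh_m/2-|\vh_m|_2^2/8}\big]\le n .
\]
Markov's inequality concludes the proof.
\end{proof}

The next result sharpens \cite[Theorem 6.2]{B}.

\begin{thm}
Let $k=k(\vmu)$ and $L=k\log(en/k)$. Then $\E\hat p\le3L+\frac32\log n$, and
$\hat p\le3L+\frac32\log(n/\gamma)$ with probability at least $1-\gamma$.
\end{thm}

\begin{proof}
Each $\hat d_m$ is the total number of pieces of at most two independent
monotone fits, whose means have at most $k$ pieces. The function $u\log(en/u)$
increases on $[1,n]$, so \eqref{eq:mgf} gives
$\E2^{\hat p}\le\sum_m\E2^{\hat d_m}\le ne^{2L}$. Apply the inequalities of
Jensen and Markov, and use $1/\log2\le3/2$.
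\end{proof}

\begin{remark}
Theorem~\ref{thm:uni} does not give the constant printed in
\cite[Theorem 6.1]{B}. The proof there starts from
$|\vh|_2^2\le2\vxi^T\vh$ and establishes four times the printed squared radius;
ours is smaller than this for $n\ge3$. The printed value behaves like
$2\sigma^2\log(1/\alpha)/n$ as $\alpha\to0$, which is too small. To see this,
take $n=3$, $\sigma=1$ and $\vmu=(R,R,0)$ with $R$ large. With probability
$e^{-R^2/4+O(R)}$ we have $\vy=(R/2,R,R/2)+\vv$ with $|\vv|_2\le1$ and
$v_3>v_1$. The fit then pools the last two coordinates, and
$|\vh|_2^2=7R^2/8+O(R)$. So the coefficient $2$ must be raised to at least
$7/2$.
\end{remark}

\section{Concluding remarks}

Inequality \eqref{eq:tail} holds for every polyhedron containing $\vmu$, and it
extends to $d=0$ by letting $s\downarrow0$. The dimension of the face selected
by least squares therefore always determines an honest ball, whatever the number
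of faces. Allotting probability $\alpha/(d(d+1))$ to the value $d$ also shows
that $\log(n/\alpha)$ may be replaced by $\log(\hat k(\hat k+1)/\alpha)$ in
Theorem~\ref{thm:cover}. The particular shape constraint enters only through the
bound on the size of the ball. The coverage argument does rely on the exact form
of the Gaussian density, and we make no claim for other noise distributions.

\end{document}
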